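# Marginal deformations and b-type defect anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy of a spherical conformal defect varies with an exactly marginal bulk coupling at a rate fixed by the one-point function of the marginal operator. For a surface defect, this gives the variation of one of the three parity-even Weyl anomaly coefficients. We determine the other two, and hence the variation of the universal term for a surface of any shape in any background. They follow from exact formulas, in general dimension and codimension, for the derivatives of the displacement norm and of the stress tensor one-point function. Each is a universal multiple of the marginal one-point function plus a convergent integral of a correlator at separated points. We also constrain the a-type coefficient. For boundaries in three dimensions, its second derivative obeys a positive sum rule. For any defect, assuming a linear energy bound in the bulk, its first derivative is at most linear in the Casimir energy.

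## Introduction and results

Boundaries, Wilson lines and surface operators carry universal numbers that play the role of central charges. These numbers can change under an exactly marginal deformation of the bulk.

Consider a conformal defect $\Sigma$ of dimension $p\ge1$ and codimension $q=d-p$, and a coupling $\lambda$ such that $\partial_\lambda$ inserts $\int d^dx\,O$. At distance $r$ from a flat defect, $\langle O\rangle=C_O/r^d$. Bianchi [1] and Herzog and Shamir [2] showed that a spherical defect obeys

$$
\partial_\lambda\log\langle\Sigma\rangle=\pi^{p/2}\,\Gamma(-p/2)\,S_{q-1}C_O . \tag{1}
$$

Here $S_n$ is the volume of the unit $n$-sphere, and for even $p$ the pole stands for a logarithmic divergence. The associated Wess–Zumino conditions were studied in [2,3].

The sphere probes only part of the anomaly. For a general surface in a curved background, the parity-even universal term is [4]

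$$
\log\langle\Sigma\rangle\big|_{\rm univ}=\frac{\log(1/\epsilon)}{24\pi}\int_\Sigma\left(b\,R+d_1\mathring K^2-d_2W\right). \tag{2}
$$

Here $R$ is the intrinsic curvature, $\mathring K$ is the traceless extrinsic curvature, and $W$ is the Weyl tensor traced along $\Sigma$. In the notation of [1], $(b,d_1,d_2)=-12(f_a,f_b,f_c)$.

Equation (1) controls $b$, which is the a-type coefficient. It says nothing about the b-type coefficients $d_1$ and $d_2$. Their relation to correlators of $O$ was left open in [2], and [1] asked for bounds on coefficients of both types. In this letter we answer the first question and give two such bounds.

The relevant flat-space data are the norm of the displacement operator and the energy density around the defect,

$$
\langle D_a(y)D_b(0)\rangle=\frac{C_D\,\delta_{ab}}{|y|^{2p+2}},\qquad \langle T_{ij}\rangle=\frac{h\,\delta_{ij}}{r^d}, \tag{3}
$$

where $a,b$ are transverse and $i,j$ are parallel indices. For surfaces [5,6,7],

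$$
d_1=\frac{3\pi^2}{4}C_D,\qquad d_2=6\pi S_{q-1}\frac{d-1}{d-3}\,h . \tag{4}
$$

Our main result holds at any value of the coupling, provided no defect coupling has to be tuned. It reads

$$
\partial_\lambda C_D=-\frac{2^{p+2}d}{q\,S_p}\,S_{q-1}C_O+\mathcal I_D,\qquad
\mathcal I_D=-2S_{p-1}\!\int_0^\infty\! d\rho\,\cosh\rho\,\sinh^{p-1}\!\rho\,\log(\cosh\rho)\,G(\rho), \tag{5}
$$

$$
\partial_\lambda h=-C_O+\mathcal I_T,\qquad
\mathcal I_T=\frac{S_p}{p+1}\int_0^\infty\! d\rho\,\sinh^p\!\rho\,\tanh^2\!\rho\;\mathcal T(\rho). \tag{6}
$$

The functions $G$ and $\mathcal T$ are the connected correlators $\langle ODD\rangle$ and $\langle TO\rangle$, integrated around the defect and defined in (12) and (17). Both integrals converge absolutely, with no subtraction or undetermined contact term.

For $p=2$, equations (1), (4), (5) and (6) give the variation of the whole of (2):

$$
\begin{aligned}
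\partial_\lambda b&=-6\pi S_{q-1}C_O,\\
\partial_\lambda d_1&=\frac{d}{2q}\,\partial_\lambda b+\frac{3\pi^2}{4}\,\mathcal I_D,\\
\partial_\lambda d_2&=\frac{d-1}{d-3}\left(\partial_\lambda b+6\pi S_{q-1}\mathcal I_T\right).
\end{aligned} \tag{7}
$$

The last line is absent for $d=3$.

Our second result extends (1) to second order for boundaries in $d=3$. A position-dependent coupling brings in two more b-type coefficients, $\kappa_\perp$ and $\kappa_\parallel$, defined in (20). We find

$$
\partial_\lambda^2b+\frac{\kappa_\perp-\kappa_\parallel}{2}
=12\pi^2\sum_n\frac{\beta_n^2}{\hat\Delta_n^2(\hat\Delta_n-1)^2(\hat\Delta_n-2)^2}
\;\ge\;\frac{(\partial_\lambda b)^2}{4d_1}. \tag{8}
$$

The sum runs over the non-identity primaries in the boundary OPE of $O$, with dimensions $\hat\Delta_n$ and coefficients $\beta_n$.

Our third result is conditional. If $O$ obeys the linear energy bound (24) in the theory without defects, then every unitary conformal defect satisfies

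$$
|C_O|\le A_1\,\mathcal E+A_0 . \tag{9}
$$

Here $\mathcal E$ is the coefficient of the Casimir attraction between the defect and its conjugate, and $A_{0,1}$ depend only on the bulk theory and on $p$. By (1), this limits how fast the defect free energy can vary.

Several earlier ideas enter the derivations:

- Conformal perturbation theory for defects on a conformal manifold was developed in [8].
- Integrated bulk-boundary-boundary correlators underlie the flow equations of [9], which describe unit-normalized operators under relevant deformations in AdS. What is specific to (5) is the physical normalization of $D$, which produces the $C_O$ term.
- Stress tensor conservation in AdS was turned into sum rules in [10].
- Diatlyk, Sun and Wang [7] used Ward identities to express $b$, at fixed coupling, through $\langle TT\rangle$ at separated points, and proved $b>-d_1$ in $d=3$. Our treatment of contact terms is close in spirit to theirs.
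- Reflection positivity was applied to Casimir energies in [11,12,13], and to one-point coefficients in [12]. The linear dependence in (9) comes from adding an infinite chain of insertions to that argument.

## Marginal deformations and b-type coefficients

Write $x=(y,rn)$, with $y\in\mathbb R^p$ and $n\in S^{q-1}$, and let $\oint$ denote the integral over $n$. For $q=1$ it is a sum over the sides of the defect, of which a boundary has one. In that case $S_0C_O$ stands for the sum of the one-point coefficients on those sides. Multiplying the flat metric by $r^{-2}$ gives $H^{p+1}\times S^{q-1}$.

We assume that the theory is unitary, and that the defect preserves $SO(p+1,1)\times SO(q)$ and stays conformal as $\lambda$ varies. We also assume that the $SO(q)$ singlets in the defect OPE of $O$, other than the identity, are irrelevant:
$$\hat\Delta\ge\hat\Delta_{\min}>p .$$

The deformation is defined by inserting $\exp\left(\delta\lambda\int_{r>\epsilon}O\right)$. The part of this integral near the defect depends on the cutoff through terms $\epsilon^{\hat\Delta-p}$, one for each singlet. The identity is removed by a counterterm, and the other terms vanish as $\epsilon\to0$. This is the sense in which no defect coupling is tuned.

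### The displacement operator

The displacement is normalized so that shifting the defect by $\xi^a(y)$ inserts $\int d^py\,\xi^aD_a$. In the deformed theory the excluded tube $r<\epsilon$ must be shifted together with the defect. The displacement is therefore

$$
D^\epsilon_a(y)=D_a(y)-\delta\lambda\,\epsilon^{q-1}\oint n_a\,O(y,\epsilon n). \tag{10}
$$

Local couplings to the extrinsic curvature can add total derivatives to this operator. These either have no overlap with the primary $D$ or vanish as $\epsilon\to0$, so they do not affect $C_D$ at first order.

Conformal symmetry fixes the two-point function of $O$ and $D$ up to a constant [14,15]:

$$
\langle O(y,rn)D_a(0)\rangle=\beta_D\,\frac{n_a\,r^{1-q}}{(r^2+y^2)^{p+1}},\qquad \beta_D=\frac{2^{p+1}d}{S_p}\,C_O . \tag{11}
$$

The value of $\beta_D$ follows from a rigid shift, $\int d^py\,\langle OD_a\rangle=-\partial_a\langle O\rangle$, and from $\int d^py\,(1+y^2)^{-p-1}=S_p/2^{p+1}$.

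The three-point function, traced over $a$ and integrated over $n$, depends on one cross-ratio:

$$
\frac{r^d}{q}\oint\langle O(x)D_a(y_1)D_a(y_2)\rangle_c=\frac{G(\rho)}{|y_{12}|^{2p+2}},\qquad
\cosh\rho=\frac{|x-y_1|\,|x-y_2|}{r\,|y_{12}|}. \tag{12}
$$

Geometrically, $\rho$ is the distance in $H^{p+1}$ from $x$ to the geodesic joining $y_1$ and $y_2$. The function $G$ is regular at $\rho=0$, and the defect OPE gives $G=O(e^{-\hat\Delta_{\min}\rho})$ at large $\rho$.

Now expand $\langle D^\epsilon D^\epsilon\rangle$ to first order in $\delta\lambda$. The second term of (10) contributes once for each displacement. Using (11) and $\oint n_an_b=S_{q-1}\delta_{ab}/q$, we obtain

$$
\partial_\lambda C_D=-\frac{2}{q}S_{q-1}\beta_D+\lim_{\epsilon\to0}\int_{r>\epsilon}\frac{dr\,d^py}{r^{p+1}}\,G(\rho). \tag{13}
$$

To evaluate the integral, use $\rho$, the coordinate $s=\log(|x-y_1|/|x-y_2|)$ along the geodesic, and a direction $m\in S^{p-1}$ normal to it. An inversion about $y_2$ gives

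$$
\frac{dr\,d^py}{r^{p+1}}=\cosh\rho\,\sinh^{p-1}\!\rho\;d\rho\,ds\,dm,\qquad
r=\frac{|y_{12}|}{2\left(\cosh\rho\cosh s+\sinh\rho\cos\theta\right)}, \tag{14}
$$

where $\theta$ is the angle between $m$ and $y_{12}$.

Set $Y=|y_{12}|/\epsilon$. At fixed $\rho$ and $m$, the condition $r>\epsilon$ restricts $s$ to an interval of length

$$
L=2\,\mathrm{arccosh}\frac{Y/2-\sinh\rho\cos\theta}{\cosh\rho},
$$

with $L=0$ when the argument is below one. As $Y\to\infty$, the difference $L-2\log Y$ tends to $-2\log\cosh\rho$.

This difference is bounded by a constant times $1+\rho$, uniformly in large $Y$. Indeed, for $\cosh\rho<Y/8$ we have $L=2\log(Y/\cosh\rho)+O(1)$. In the opposite case $L=O(1)$ and $\log Y\le\rho+\log 8$.

Since $\hat\Delta_{\min}>p$, dominated convergence applies. Up to terms that vanish with $\epsilon$, the integral in (13) equals

$$
2S_{p-1}\int_0^\infty d\rho\,\cosh\rho\,\sinh^{p-1}\!\rho\;G(\rho)\left[\log Y-\log\cosh\rho\right]. \tag{15}
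$$

The term in $\log Y$ would be an anomalous dimension for $D$. The displacement of a conformal defect has dimension exactly $p+1$, so

$$
\int_0^\infty d\rho\,\cosh\rho\,\sinh^{p-1}\!\rho\;G(\rho)=0. \tag{16}
$$

The rest of (15) is $\mathcal I_D$. Substituting $\beta_D$ into (13) gives (5).

### The stress tensor

Here the difficulty is at short distances. The integral of $\langle TO\rangle$ is not absolutely convergent and depends on contact terms. Conservation removes both problems.

We define $T$ by $\delta\log Z=-\frac12\int\sqrt g\,\delta g_{\mu\nu}\langle T^{\mu\nu}\rangle$, so that its Euclidean time component is the energy density. To first order in the gradient of the coupling, the Ward identities are

$$
\nabla^\mu T_{\mu\nu}=-O\,\partial_\nu\lambda,\qquad T^\mu{}_\mu=0 .
$$

They keep this form when we rescale the flat-space operators to $H^{p+1}\times S^{q-1}$. In the rest of this subsection, indices and traces refer to $H^{p+1}$ only. In this frame $\langle O\rangle=C_O$ and $\langle T_{\mu\nu}\rangle=h\,g_{\mu\nu}$.

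For points $X,X'\in H^{p+1}$ at distance $\rho>0$, let $u$ be the unit tangent at $X$ to the geodesic from $X'$. Define

$$
\mathcal T(\rho)=u^\mu u^\nu\oint_{n'}\langle T_{\mu\nu}(X,n)\,O(X',n')\rangle_c . \tag{17}
$$

Take a smooth source $\delta\lambda=\varphi(\rho)$ centered at $X'$ and constant on the sphere, with width $\eta$ and unit integral over $H^{p+1}$. Let $t_{\mu\nu}$ be the linear response of $\langle T_{\mu\nu}\rangle$. It is smooth, decays as $e^{-\hat\Delta_{\min}\rho}$, and obeys $\nabla^\mu t_{\mu\nu}=-C_O\,\partial_\nu\varphi$.

Superposing such sources over all centers gives a constant unit source. The trace $t^\mu{}_\mu$ depends only on the distance to the center, so integrating over the center is the same as integrating over the observation point. Hence

$$
(p+1)\,\partial_\lambda h=\int_{H^{p+1}}t^\mu{}_\mu . \tag{18}
$$

Now contract the conservation equation with the smooth vector field $\xi^\mu=\tanh\rho\;u^\mu$, which satisfies

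$$
\nabla_\mu\xi_\nu=g_{\mu\nu}-\tanh^2\!\rho\;u_\mu u_\nu .
$$

We integrate by parts. The flux at infinity vanishes because $\hat\Delta_{\min}>p$, and we find

$$
\int t^\mu{}_\mu=-C_O\int\varphi\,\left(p+1-\tanh^2\!\rho\right)+\int\tanh^2\!\rho\;t_{uu}. \tag{19}
$$

As $\eta\to0$, the first term on the right tends to $-(p+1)C_O$, and $t_{uu}\to\mathcal T$ for $\rho>0$. It remains to show that the region near $\rho=0$ leaves nothing behind.

An operator of dimension $\Delta$ in the $T\times O$ OPE contributes to $t_{uu}$ at order $\max(\rho,\eta)^{\Delta-d-p-1}$, up to logarithms. With the weight $\tanh^2\rho$, this is uniformly integrable whenever $\Delta>d-2$. The operators with $\Delta\le d-2$ do not contribute, for the following reasons.

- **Scalars.** Conservation excludes scalar primaries with $\Delta\neq d$ at separated points. A contact term built from such a scalar would be separately conserved and traceless. It would therefore vanish at constant coupling, and by (18) and (19) it would drop out of the last integral too.
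- **Tensors.** The tensors in $T\times O$ have Young diagrams with at most two rows. Unitarity gives $\Delta\ge d-1$ for all of them except a two-form $J$, which can have $\Delta=d-2$. The leading contribution of an invariant $\langle J\rangle$ to $t_{\mu\nu}$ is proportional to $u_{(\mu}J_{\nu)\sigma}u^\sigma$, which has no $uu$ component.

The last term of (19) thus tends to $(p+1)\mathcal I_T$, and the integral converges absolutely. Together with (18), this gives (6).

## Bounds on the a-type coefficient

### Second order in three dimensions

Consider a boundary in $d=3$, or one side of an interface, with a coupling that is smooth up to $r=0$. For a flat boundary, the logarithmic term of $\log Z$ is

$$
\log\frac1\epsilon\int d^2y\left[\frac{C_O(\lambda)}{2}\,\partial_r^2\lambda+\frac{\kappa_\perp(\partial_r\lambda)^2+\kappa_\parallel(\partial_i\lambda)^2}{24\pi}\right]. \tag{20}
$$

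The first term is the one-point anomaly of [2]. The other two are Weyl invariant. Under a reparametrization of $\lambda$, the shift of $\kappa_\perp/2$ cancels that of $\partial_\lambda^2b$, so the left side of (8) is a tensor.

On $H^3$, the boundary OPE [14] gives

$$
\langle OO\rangle_c=\sum_n\beta_n^2\,\frac{e^{-(\hat\Delta_n-1)\rho}}{2\sinh\rho},
$$

where $\rho$ is the geodesic distance and the boundary primaries have unit norm. Each term is $2\pi\beta_n^2$ times the kernel of $(m_n^2-\nabla^2)^{-1}$, with $m_n^2=\hat\Delta_n(\hat\Delta_n-2)>0$.

Positivity and the short-distance singularity $\rho^{-6}$ imply $\sum_{\hat\Delta_n<M}\beta_n^2=O(M^5)$. Hence $\sum_n\beta_n^2/m_n^6$ converges. The linear response is then $\delta\langle O\rangle=\chi(\nabla^2)\,\delta\lambda$, with

$$
\chi(\mu)=\chi_0+\chi_1\mu+2\pi\sum_n\frac{\beta_n^2\,\mu^2}{m_n^4\,(m_n^2-\mu)} . \tag{21}
$$

The sum reproduces the correlator at separated points, so the remainder is a contact term. That term is at most linear in $\mu$, because the short-distance scaling gives $\chi=O(|\mu|^{3/2})$ as $\mu\to-\infty$.

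Expand a compactly supported source as $\delta\lambda=\alpha_0+r\alpha_1+r^2\alpha_2+\dots$. The Laplacian is $\nabla^2=r^2\partial_r^2-r\partial_r+r^2\partial_i^2$, and it maps $(\alpha_0,\alpha_1,\alpha_2)$ to $(0,-\alpha_1,\partial_i^2\alpha_0)$. Therefore

$$
\delta\langle O\rangle=\chi(0)\,\alpha_0+r\,\chi(-1)\,\alpha_1+r^2\left[\chi(0)\,\alpha_2+\chi'(0)\,\partial_i^2\alpha_0\right]+o(r^2). \tag{22}
$$

This can be checked on each resolvent in (21), since the homogeneous solutions start at order $r^{\hat\Delta_n}$ with $\hat\Delta_n>2$. By the maximum principle the remainders are $O(r^{2+\sigma}/m_n^2)$ for a small fixed $\sigma>0$. The sum over $n$ may therefore be taken term by term.

The quadratic part of $\log Z$ is $\frac12\int dr\,d^2y\,r^{-3}\,\delta\lambda\,\delta\langle O\rangle$. Its logarithmic divergence comes from the $r^2$ term of $\delta\lambda\,\delta\langle O\rangle$. Comparing with (20), we read off

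$$
\chi(0)=\partial_\lambda C_O=-\frac{\partial_\lambda^2b}{6\pi},\qquad \chi(-1)=\frac{\kappa_\perp}{12\pi},\qquad \chi'(0)=-\frac{\kappa_\parallel}{12\pi}. \tag{23}
$$

Both contact terms cancel in the combination

$$
\chi(-1)-\chi(0)+\chi'(0)=2\pi\sum_n\frac{\beta_n^2}{m_n^4\,(m_n^2+1)} .
$$

Multiplying by $6\pi$ and using $m_n^2+1=(\hat\Delta_n-1)^2$ gives the equality in (8).

Every term in the sum is non-negative. By (11), the displacement has $\hat\Delta=3$ and $\beta^2=36C_O^2/(\pi^2C_D)$. It contributes $12C_O^2/C_D=(\partial_\lambda b)^2/4d_1$, which proves the inequality.

### A bound by the Casimir energy

We return to general $p$ and $q$. This subsection does not need the condition $\hat\Delta_{\min}>p$.

Take one direction along the defect as Euclidean time, and put the other $p-1$ on a large torus of volume $\mathcal V$, with $\mathcal V=1$ for lines. We subtract the self-energy of the defect. A defect and its conjugate at distance $L$ then have energy $-\mathcal E\mathcal V/L^p$. We use the same thermodynamic limit as [12,13], in which end effects do not change growth rates in Euclidean time.

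Place the defect at $x^1=-1$. Let $f(t,x_\perp)$ be a real test function of Lorentzian time and transverse position, supported in the wedge $x^1>|t|$, and set $V=\int f\,O$. For a large torus,

$$
\langle V\rangle=\mathcal V\,C_O\,\hat f,\qquad \hat f=\int dt\,d^qx_\perp\,\frac{f}{r^d}.
$$

Our hypothesis concerns only the theory without defects, with Hamiltonian $H\ge0$. For some $f$ with $\hat f\ne0$, and some $e_0>0$ independent of $\mathcal V$, we assume

$$
\|V\psi\|\le\|(H+e_0\mathcal V)\psi\|\quad\text{for all }\psi\text{ in the domain of }H. \tag{24}
$$

Polynomial energy bounds are a standard assumption in axiomatic field theory [16]. A linear one is natural for an operator with the dimension of an energy density, but we have not proved it for an interacting theory.

Let $X$ be a chain of $N$ copies of $V$, spaced by $\ell$ in Euclidean time. For two objects extended in time, let $\Lambda(\cdot,\cdot)$ be the growth factor of their correlator per step $\ell$, as $N\to\infty$. The use of such chains follows the chessboard estimates of [17]. The argument has three steps.

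*Lower bound.* Let $H_\Sigma$ be the Hamiltonian with the defect. The operator $M=e^{-\ell H_\Sigma/2}Ve^{-\ell H_\Sigma/2}$ is symmetric, and its ground-state expectation value is $\langle V\rangle$. For $N$ a power of two, repeated use of the Cauchy–Schwarz inequality gives $\langle M^N\rangle\ge\langle V\rangle^N$. Hence

$$
\Lambda(\Sigma,X)\ge|\langle V\rangle| .
$$

*Reflection.* Reflection positivity about $x^1=0$ gives

$$
\Lambda(\Sigma,X)^2\le\Lambda(\Sigma,\bar\Sigma)\,\Lambda(\bar X,X),\qquad \Lambda(\Sigma,\bar\Sigma)=e^{\ell\mathcal E\mathcal V/2^p}.
$$

The mirror chain $\bar X$ is built from the CRT image $\bar V$ of $V$. The smearing in Lorentzian time is allowed for the following reason. Points in opposite wedges are spacelike separated. By locality, the correlators are analytic in the complex times of both chains, as long as each chain is time-ordered and stays in its wedge. A positive kernel remains positive under such a continuation [18].

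*Upper bound.* The correlator $\langle\bar XX\rangle$ contains no defect. Its transfer operator is $e^{-\ell H/2}\bar VVe^{-\ell H/2}$, and by CRT both $V$ and $\bar V$ obey (24). Hence

$$
\Lambda(\bar X,X)\le\sup_{E\ge0}\,(E+e_0\mathcal V)^2e^{-\ell E}\le\Big(\frac{2}{e\ell}\Big)^2e^{\ell e_0\mathcal V}.
$$

Combining the three steps, for every $\ell>0$,

$$
|\langle V\rangle|\le\frac{2}{e\ell}\exp\left[\frac{\ell\mathcal V}{2}\left(2^{-p}\mathcal E+e_0\right)\right].
$$

We choose $\ell$ so that the exponent equals one, and obtain

$$
|C_O|\le\frac{2^{-p}\mathcal E+e_0}{|\hat f|}. \tag{25}
$$

This is (9). For surfaces it reads $|\partial_\lambda b|\le6\pi S_{q-1}(\mathcal E/4+e_0)/|\hat f|$.

## Examples

We first test the formulas in cases where both sides can be computed independently, and then apply them.

### Boundaries

In $d=2$, the norm $C_D$ is proportional to the bulk central charge and cannot depend on $\lambda$. The displacement is the boundary value of $-T(z)/\pi$. The Virasoro Ward identity gives

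$$
G=\frac{8C_O}{\pi^2}\left(\frac{2}{\cosh^4\rho}-\frac1{\cosh^2\rho}\right).
$$

This satisfies (16) and yields $\mathcal I_D=8C_O/\pi$. The first term of (5) is $-8C_O/\pi$, so the two cancel as required.

For a boundary in any dimension, $h=0$. The response $t_{\mu\nu}$ is now traceless on $H^d$. Contracting its conservation equation with $\sinh\rho\;u^\mu$ gives $\mathcal T=d\,C_O/(S_p\sinh^d\rho)$. Then

$$
\mathcal I_T=C_O\int_0^\infty d\rho\,\frac{\sinh\rho}{\cosh^2\rho}=C_O,
$$

and (6) correctly gives zero.

### Free gauge fields

Consider a $p$-form gauge field in $d=2p+2$, with action $\frac1{2e^2}\int|F|^2$, coupling $\lambda=\log e^2$ and defect $\exp(i\int A)$. This includes the Maxwell Wilson line and the six-dimensional Wilson surface of [19]. Here $q=p+2$, $O=|F|^2/2e^2$, and $D_a=\pm iF_{a1\dots p}$. The classical field and the propagator give

$$
h=-C_O=\frac{e^2}{2S_{p+1}^2},\qquad C_D=e^2k,\qquad k=\frac{p+1}{S_{2p+1}} .
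$$

We must therefore find $\partial_\lambda h=h$ and $\partial_\lambda C_D=C_D$.

By Gauss's law, a source $\varphi$ on $H^{p+1}$ does not change the field outside its support. Thus $\mathcal T=0$, and (6) gives $\partial_\lambda h=h$.

Wick's theorem gives, with $v=\cosh^{-2}\rho$,

$$
G=-\frac{S_{p+1}}{q}\,e^2k^2\,v^{p+1}\left[q-2(q-1)v\right].
$$

The required integrals follow from

$$
\int_0^\infty d\rho\,\cosh\rho\,\sinh^{p-1}\!\rho\;v^{w}=\frac{\Gamma(p/2)\,\Gamma(w-p/2)}{2\,\Gamma(w)}
$$

and its derivative in $w$. The sum rule (16) holds for every $p$. Using $S_pS_{p+1}=2^{p+1}S_{2p+1}$, the two terms of (5) are $\frac{2}{p+2}C_D$ and $\frac{p}{p+2}C_D$. They add up to $C_D$. For the Wilson surface, (7) then gives $b:d_1:d_2=1:\frac32:\frac53$.

A Maxwell line of any charge has $|C_O|=\mathcal E/8\pi$. The power of $\mathcal E$ in (9) therefore cannot be lowered.

### A weak interface

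In $d=3$, let the coupling jump by a small amount $\delta$ across a plane, and let $\langle OO\rangle=\gamma/x^6$ in the bulk. We vary the coupling on one side only.

To leading order, $D=-\delta\,O$ and $C_O=-\pi\gamma\delta/6$. Hence $b=\pi^2\gamma\delta^2/2$ and $d_1=3b/2$. This agrees with (7), since $\mathcal I_D$ is of higher order.

At $\delta=0$, a source $r^\nu$ has $\mu=\nu(\nu-2)$, and the response is the finite part

$$
\chi=\frac{\pi\gamma}{2}\,\mathrm{f.p.}\!\int_0^\infty\frac{w^\nu\,dw}{(1-w)^4}=-\frac{\pi^2\gamma}{12}\,\nu(\nu-1)(\nu-2)\cot\pi\nu .
$$

By (23), $\partial_\lambda^2b=\kappa_\perp=\pi^2\gamma$ and $\kappa_\parallel=3\pi^2\gamma/2$. The left side of (8) is $3\pi^2\gamma/4$.

Expanding $\langle OO\rangle$ in boundary blocks gives $\beta^2=\frac{\gamma}{12}\hat\Delta(\hat\Delta-1)^2(\hat\Delta-2)$ for $\hat\Delta=3,4,\dots$. The sum in (8) is

$$
\pi^2\gamma\sum_{\hat\Delta\ge3}\frac1{\hat\Delta(\hat\Delta-2)}=\frac{3\pi^2\gamma}{4},
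$$

in agreement. The displacement supplies $4/9$ of the total.

### Entanglement entropy

For a ball centered on the defect, the defect contribution to the entanglement entropy is [20,21]

$$
\mathcal S_\Sigma=\log\langle\Sigma\rangle+\pi^{p/2}\,\Gamma(-p/2)\,S_{q-1}h .
$$

When we differentiate, the $C_O$ terms of (1) and (6) cancel, leaving

$$
\partial_\lambda\mathcal S_\Sigma=\pi^{p/2}\,\Gamma(-p/2)\,S_{q-1}\,\mathcal I_T . \tag{26}
$$

The coupling dependence of the entropy is thus governed entirely by $\langle TO\rangle$ at separated points. For the free gauge fields above it vanishes, although their free energy varies.

### Wilson lines in $\mathcal N=4$ super Yang–Mills

Take the half-BPS line at nonzero coupling, where the lightest singlet is irrelevant, and let $\lambda=\log g^2$. The Bremsstrahlung function $B=\partial_\lambda\log\langle\mathcal W\rangle/2\pi^2$ is known exactly. It satisfies $C_D=12B$ and $h=B/3$ [20,22,23], and (1) gives $C_O=-B/4$.

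Equations (5) and (6) then fix two integrated correlators, for any rank and coupling:

$$
\mathcal I_D=12\,\partial_\lambda B-\frac{16}{3}B,\qquad \mathcal I_T=\frac13\,\partial_\lambda B-\frac14B . \tag{27}
$$

In the planar limit, $\partial_\lambda\log B$ goes from $1$ at weak coupling to $1/2$ at strong coupling. The ratios $\partial_\lambda C_D/C_O$ and $\partial_\lambda h/C_O$ are therefore not universal, and the integrals in (5) and (6) cannot be replaced by fixed multiples of $C_O$.

## Discussion

We have extended the coupling dependence found in [1,2] from the spherical defect to the full parity-even anomaly of a surface. The same formulas control $C_D$, $h$ and the entanglement entropy in other dimensions. The a-type coefficient is also constrained, by the sum rule (8) in three dimensions and, given the energy bound (24), by the Casimir energy in general.

Several questions remain. We excluded relevant singlets from the OPE of $O$. With such operators tuned away, we expect (5) and (6) to hold after subtracting power divergences, but we have not shown this. Parity-odd anomalies and those of higher-dimensional defects involve further correlators, to which the operator (10) should also apply. Finally, a proof of (24) for interacting theories would make (9) unconditional.
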